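\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Nonstandard Higgs decays in the $E_6$ inspired SUSY models\\ with an exactly massless LSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $E_6$ inspired supersymmetric (SUSY) models the Higgs boson can decay into a pair of GeV scale next--to--lightest SUSY particles (NLSPs). The known scenarios rely on fine tuning to keep the lightest SUSY particle (LSP) below $1$~eV while letting the NLSP decay. We show that with three inert singlinos a $Z_4$ symmetry makes the LSP massless to all orders without suppressing this decay. The NLSP is then a Dirac fermion and, at a given mass, the nonstandard Higgs width doubles. We also obtain in closed form the one--loop width of the NLSP into the LSP and a photon. For TeV scale inert charginos and comparable Yukawa couplings it exceeds the three--body width considered so far by about three orders of magnitude. The decay length $c\tau$ can be as short as $15$~cm, so that these Higgs decays can yield photons and missing energy.
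\end{abstract}

\begin{keyword}
Higgs boson \sep supersymmetric models \sep discrete symmetries \sep radiative decays
\end{keyword}

\end{frontmatter}

\section{Introduction}

The Higgs boson is so narrow that even a weak coupling to new light states can change its decays appreciably. Present data still allow an invisible branching ratio of $10.7\%$ \cite{ATLASinv}. Such light states arise in the $E_6$ inspired SUSY models in which the gauge group of the Standard Model (SM) is extended by
\begin{equation}
U(1)_N=\frac14\,U(1)_\chi+\frac{\sqrt{15}}{4}\,U(1)_\psi
\label{1}
\end{equation}
and matter fills three $27$--plets \cite{King:2005jy}. The fermion components of the SM singlets $S_i$ in these multiplets, the inert singlinos, get their masses only from electroweak symmetry breaking. They are therefore light, and they couple to the Higgs boson in proportion to their masses \cite{Hall:2010ix}.

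A stable singlino with GeV scale mass would be overproduced in the early Universe. Nevzorov and Pakvasa \cite{NP1,NP2} therefore considered an LSP lighter than $1$~eV together with an unstable GeV scale NLSP. In \cite{NP2} they found Higgs branching ratios into NLSPs of $0.2$--$4.7\%$. They took the NLSP to decay through a virtual $Z$, typically outside the detectors, and noted that its decay before Big Bang Nucleosynthesis (BBN) generally calls for fine tuning. Other versions of the model give up this Higgs decay channel. In them the singlino Yukawa couplings are forbidden \cite{Hall:2011zq} or taken below $10^{-6}$ \cite{Athron:2014,Athron:2016}, or the singlinos are made heavy by additional superfields \cite{Belyakova:2026}.

Here we strengthen the result of \cite{NP1,NP2} in two ways. First, we replace the fine tuning by an exact symmetry, using the field content of \cite{Athron:2014}. Second, we show that the main decay mode of the NLSP is a radiative one, which was not included in \cite{NP1,NP2}, and we determine the whole attainable range of NLSP masses and radiative widths.

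Some ingredients are known from other contexts. A conserved charge was used to keep neutrinos massless in spite of their mixing with heavy Dirac states in \cite{Wyler}. Global symmetries that join two inert singlinos into a Dirac LSP, leaving no massless state, appear in \cite{Hall:2010ix}. Radiative decays of ordinary neutralinos were computed in \cite{Haber} and, for models with an extra $U(1)$, in \cite{Suematsu}. Higgs decays into sterile fermions that subsequently emit photons were studied in \cite{Butterworth,Delgado}, where the Higgs coupling and the dipole moment are free parameters of an effective theory.

\section{$E_6$ inspired SUSY models with exact $Z_4^E$ symmetry}

We work within the models of \cite{Nevzorov:2012hs}, where a discrete $\tilde Z_2^H$ symmetry removes rapid proton decay and tree--level flavour violation. Together with matter parity it implies a conserved parity $Z_2^E$ under which the exotic states are odd. If the singlet $\overline S$ is odd under $\tilde Z_2^H$, two of the $S_i$ survive to low energies, as in \cite{NP1,NP2}. If it is even, all three survive \cite{Athron:2014}. We denote the LSP and NLSP by $\tilde H^0_1$ and $\tilde H^0_2$.

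With two singlinos no unbroken internal symmetry can protect the required spectrum. Indeed, $\tilde H^0_2$ is then a nondegenerate massive Majorana fermion, which such a symmetry can only multiply by $\pm1$. If the transition $\tilde H^0_2\to\tilde H^0_1$ with emission of a $Z$ or a photon is allowed, $\tilde H^0_1$ must be multiplied by $\pm1$ too, and its Majorana mass is allowed. The resulting tuning can be severe. In scenario (i) of \cite{NP2} the two inert Higgsino families contribute $+1.1$~GeV and $-1.1$~GeV to the LSP mass, so they must cancel to one part in $10^9$.

We therefore turn to the variant with three singlinos. The part of its superpotential that contains exotic superfields is \cite{Athron:2014}
\begin{equation}
\begin{split}
W={}&\lambda_{\alpha\beta}S(H^d_\alpha H^u_\beta)+f_{i\alpha}S_i(H_dH^u_\alpha)+\tilde f_{i\alpha}S_i(H^d_\alpha H_u)\\
&+\kappa_{ij}S D_i\overline D_j+g^D_{ij}(Q_iL_4)\overline D_j+h^E_{i\alpha}e^c_i(H^d_\alpha L_4)+(\mu_L+\tilde\sigma\phi)L_4\overline L_4\,,
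\end{split}
\label{2}
\end{equation}
where $i,j=1,2,3$, the inert doublets $H^{u,d}_\alpha$ come in two families, and $(H^dH^u)=H^{d0}H^{u0}-H^{d-}H^{u+}$. The fields $D_i,\overline D_i$ are exotic quarks and $L_4,\overline L_4$ are vectorlike lepton doublets. Only $H_d$, $H_u$, $S$, $\overline S$ and the gauge singlet $\phi$ acquire vacuum expectation values (VEVs), with $\langle H_d^0\rangle=v\cos\beta/\sqrt2$, $\langle H_u^0\rangle=v\sin\beta/\sqrt2$ and $v=246$~GeV.

We enlarge $Z_2^E$ to a symmetry $Z_4^E$, whose generator multiplies the superfields by
\begin{equation}
+i:\quad S_1,\ S_2,\ H^d_1,\ H^u_2,\ \overline D_j,\ \overline L_4\,;\qquad\quad
-i:\quad S_3,\ H^u_1,\ H^d_2,\ D_j,\ L_4
\label{3}
\end{equation}
and leaves all others unchanged. The square of this generator is that of $Z_2^E$. The VEVs preserve $Z_4^E$, and it has no $SU(2)_W$ or $SU(3)_C$ anomaly because doublets and triplets come in pairs of opposite charge. Like the parities used in \cite{King:2005jy,Hall:2011zq}, it is imposed on the low--energy theory, soft terms included, and does not commute with $E_6$. In the second line of Eq.~(\ref{2}) it forbids only $h^E_{i2}$, so the exotic quarks can still decay. The first line becomes
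\begin{equation}
\begin{split}
W_{IH}={}&\lambda_{11}S(H^d_1H^u_1)+(f_{11}S_1+f_{21}S_2)(H_dH^u_1)+\tilde f_{31}S_3(H^d_1H_u)\\
&+\lambda_{22}S(H^d_2H^u_2)+(\tilde f_{12}S_1+\tilde f_{22}S_2)(H^d_2H_u)+f_{32}S_3(H_dH^u_2)\,.
\end{split}
\label{4}
\end{equation}
We choose phases so that the inert chargino masses $\mu_\alpha=\lambda_{\alpha\alpha}\langle S\rangle$ are positive, and write $\mu=\min(\mu_1,\mu_2)$. The other six couplings are arbitrary complex numbers.

The inert neutralinos split into $\psi_+=(\tilde S_1,\tilde S_2,\tilde H^{d0}_1,\tilde H^{u0}_2)$ and $\psi_-=(\tilde S_3,\tilde H^{u0}_1,\tilde H^{d0}_2)$, with charges $+i$ and $-i$. Their mass term is $-\psi_-^TM\psi_++\mbox{h.c.}$, where
\begin{equation}
M=\begin{pmatrix}\mathbf 0^T&b_1&b_2\\ \mathbf a_1^T&\mu_1&0\\ \mathbf a_2^T&0&\mu_2\end{pmatrix},
\label{5}
\end{equation}
\begin{equation}
\mathbf a_1=\frac{v\cos\beta}{\sqrt2}\binom{f_{11}}{f_{21}},\qquad
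\mathbf a_2=\frac{v\sin\beta}{\sqrt2}\binom{\tilde f_{12}}{\tilde f_{22}},\qquad
b_1=\frac{\tilde f_{31}v\sin\beta}{\sqrt2},\qquad
b_2=\frac{f_{32}v\cos\beta}{\sqrt2}\,.
\label{6}
\end{equation}
Since $M$ is a $3\times4$ matrix, it has a null vector. Loop corrections, SUSY breaking and nonrenormalisable operators that respect $Z_4^E$ change its entries but cannot generate $\psi_+\psi_+$ or $\psi_-\psi_-$ terms. Thus \emph{the LSP is massless to all orders, for all values of the couplings}. The other six fields form three Dirac fermions, the lightest of which is the NLSP. We call its mass $m$.

Let $\xi_1$ be the Weyl field of the LSP and $\tilde H^0_2=(\xi_2,\eta^\dagger)$. Omitting the heavy states, $\psi_+=V_1\xi_1+V_2\xi_2$ and $\psi_-=U\eta$, with unit vectors $V_j=(\mathbf n_j,\ell_{1j},\ell_{2j})$ and $U=(r_0,r_1,r_2)$. The conditions $MV_1=0$, $MV_2=mU^*$ and $M^TU=mV_2^*$ give
\begin{equation}
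\begin{aligned}
\mu_\alpha\ell_{\alpha1}&=-\mathbf a_\alpha^T\mathbf n_1\,,&\qquad
\mu_\alpha\ell_{\alpha2}&=-\mathbf a_\alpha^T\mathbf n_2+m\,r_\alpha^*\,,\\
\mu_\alpha r_\alpha&=-b_\alpha r_0+m\,\ell_{\alpha2}^*\,,&
m\,\mathbf n_2^*&=r_1\mathbf a_1+r_2\mathbf a_2\,.
\end{aligned}
\label{7}
\end{equation}
The first row of $MV_1=0$ allows us to define
\begin{equation}
w=r_0b_1\ell_{11}=-r_0b_2\ell_{21}\,.
\label{8}
\end{equation}
These relations are exact. The singlino--Higgsino mixing is controlled by $\theta^2=\sum_\alpha(|\mathbf a_\alpha|^2+|b_\alpha|^2)/\mu^2$, which is below $0.01$ in the benchmark scenarios that we specify. In what follows we drop relative corrections of order $\theta^2$ unless a formula is called exact.

Put $\mathbf x_\alpha=b_\alpha\mathbf a_\alpha/\mu_\alpha$. Eqs.~(\ref{7}) and (\ref{8}) yield $(\mathbf x_1+\mathbf x_2)^T\mathbf n_1=0$, $w=-r_0\mathbf x_1^T\mathbf n_1$ and $m\,\mathbf n_2^*\simeq-r_0(\mathbf x_1+\mathbf x_2)$. Since $|r_0|\simeq|\mathbf n_j|\simeq1$, we get
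\begin{equation}
m\simeq|\mathbf x_1+\mathbf x_2|\,,\qquad\quad
|w|\simeq\Delta\equiv\frac{|\det(\mathbf x_1,\mathbf x_2)|}{|\mathbf x_1+\mathbf x_2|}\,.
\label{9}
\end{equation}
We shall see that $m$ fixes the nonstandard Higgs width, while $\Delta$ fixes the decay amplitude of the NLSP. For unrelated couplings of similar size $\Delta$ is of the order of $m$.

The range of these two quantities can be found explicitly. Suppose that $\sum|f_{i\alpha}|^2\le F^2$ and $\sum|\tilde f_{i\alpha}|^2\le\tilde F^2$, for instance to preserve perturbativity. Then the attainable values are precisely those with
\begin{equation}
m^2+4\Delta^2\le M_0^2\,,\qquad\quad M_0=\frac{F\tilde Fv^2\sin2\beta}{4\mu}\,.
\label{10}
\end{equation}
To prove this, let $x'_\alpha$ be the component of $\mathbf x_\alpha$ along $\mathbf x_1+\mathbf x_2$. Then $|x_1'|+|x_2'|\ge m$, and both orthogonal components have modulus $\Delta$. The triangle inequality and the Cauchy--Schwarz inequality give
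\begin{equation}
\sqrt{m^2+4\Delta^2}\le\sum_\alpha\sqrt{|x'_\alpha|^2+\Delta^2}=|\mathbf x_1|+|\mathbf x_2|
\le\frac{\sqrt{|\mathbf a_1|^2+|b_2|^2}\,\sqrt{|b_1|^2+|\mathbf a_2|^2}}{\mu}\le M_0\,.
\label{11}
\end{equation}
Conversely, take $\mu_1=\mu_2$, $(f_{11},f_{21},f_{32})=F(\sin\omega,\cos\omega,1)/\sqrt2$ and $(\tilde f_{12},\tilde f_{22},\tilde f_{31})=\tilde F(-\sin\omega,\cos\omega,1)/\sqrt2$. This gives $m=M_0\cos\omega$ and $2\Delta=M_0\sin\omega$. Scaling the couplings down fills the interior of the region.

\section{Exotic Higgs decays}

As in \cite{NP2}, we take moderate $\tan\beta$ and assume that all Higgs bosons other than the SM--like state $h_1$ are heavy. The couplings of $h_1$ then follow from the shift $v\to v+h_1$. Only $\mathbf a_\alpha$ and $b_\alpha$ depend on $v$, so that $v\,\partial M/\partial v=P_-M+MP_+$, where $P_\pm$ projects $\psi_\pm$ onto the singlinos. The interaction is $-h_1\eta\,(Y_1\xi_1+Y_2\xi_2)+\mbox{h.c.}$ with, exactly,
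\begin{equation}
Y_j=U^T\frac{\partial M}{\partial v}V_j=\frac mv\left(|r_0|^2\delta_{j2}+\mathbf n_2^\dagger\mathbf n_j\right).
\label{12}
\end{equation}
Hence $Y_2\simeq2m/v$, while $Y_1=O(\theta^2m/v)$ is negligible. For $m_{h_1}=125$~GeV and a SM width of $4.1$~MeV we obtain
\begin{equation}
\Gamma\big(h_1\to\tilde H^0_2\overline{\tilde H^0_2}\big)=\frac{m^2m_{h_1}}{2\pi v^2}\left(1-\frac{4m^2}{m_{h_1}^2}\right)^{3/2},\qquad\quad
\mathrm{Br}\simeq\frac{m^2}{m^2+12.5\,\mbox{GeV}^2}\,.
\label{13}
\end{equation}
This width is twice that for the Majorana NLSP of \cite{NP2}. The branching ratio reaches $10.7\%$ at $m\simeq1.2$~GeV.

The signature depends on how the NLSP decays. Its transition coupling to the $Z$--boson, normalised to the coupling of a neutrino as in \cite{NP2}, is $R_{Z12}=\ell_{11}^*\ell_{12}-\ell_{21}^*\ell_{22}$. The width into the LSP and a fermion pair has the usual neutral current form
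\begin{equation}
\Gamma_3=\frac{N_Z|R_{Z12}|^2m^5}{384\pi^3v^4}\,,\qquad\quad N_Z=\sum_fN_c^f\left(g_{Lf}^2+g_{Rf}^2\right)\simeq2.54\,.
\label{14}
\end{equation}
Here $g_{Lf}=T_{3f}-Q_f\sin^2\theta_W$ and $g_{Rf}=-Q_f\sin^2\theta_W$. The sum covers the neutrinos, the electron, the muon and three quark flavours, all treated as massless and free. This is only an estimate of the hadronic part, but it will suffice.

Let $\rho=\max_\alpha|\mathbf a_\alpha|/|b_\alpha|$. This number is of order one for comparable Yukawa couplings. From Eq.~(\ref{8}) we have $|\ell_{\alpha1}|\simeq\Delta/|b_\alpha|$. From Eq.~(\ref{7}) we have $|\ell_{\alpha2}|\le\rho|b_\alpha|/\mu$, the term $m\,r^*_\alpha$ being a correction of order $\theta^2$ because $m\le\rho\theta^2\mu$. Therefore
\begin{equation}
|R_{Z12}|\le E\equiv\sum_\alpha|\ell_{\alpha1}\ell_{\alpha2}|\le\frac{2\rho\Delta}{\mu}\,.
\label{15}
\end{equation}
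The transition couplings of $h_1$ and of the $Z'$ are also linear in $\ell^*_{\alpha1}\ell_{\alpha2}$ or their conjugates, since $V_1^\dagger V_2=0$ and $S_1$, $S_2$ have equal $U(1)_N$ charges. Their exchange is further suppressed by $m\,m_f/m_{h_1}^2$ and $M_Z^2/M_{Z'}^2$.

The radiative decay $\tilde H^0_2\to\tilde H^0_1\gamma$ escapes the factor $1/\mu$ in Eq.~(\ref{15}), because the chirality can flip on an internal chargino line. We compute the loops that contain an inert chargino and either a $W$ or the charged Higgs boson $H^\pm$. Every other one--loop diagram contains an exotic scalar or a sfermion, of mass $M_S$, and falls at least as $M_S^{-2}\ln M_S$. We assume these scalars to be heavy enough to be neglected.

The charginos with $Z_4^E$ charge $+i$ are $C_1=(\tilde H^{d-}_1,-\tilde H_1^{u+\dagger})$ and $C_2=(\tilde H^{u+}_2,-\tilde H_2^{d-\dagger})$. They have masses $\mu_\alpha$ and opposite electric charges, $q_1=-1$ and $q_2=+1$. The kinetic terms of the doublets give
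\begin{equation}
\mathcal L_W=-\frac g{\sqrt2}\sum_\alpha W^{(q_\alpha)}_\nu\,\overline C_\alpha\gamma^\nu\left[\ell_{\alpha1}P_L\tilde H^0_1+\left(\ell_{\alpha2}P_L+r^*_\alpha P_R\right)\tilde H^0_2\right]+\mbox{h.c.}
\label{16}
\end{equation}
The one--loop amplitude for an arbitrary interaction of this form is given in Eqs.~(51)--(64) of \cite{Lavoura}. For a massless left--handed final fermion it reduces to $e\,\epsilon^*_\nu\,\bar u_1\,i\sigma^{\nu\lambda}p_\lambda\,\sigma_RP_R\,u_2$, where $p$ is the photon momentum, and the width is $\Gamma_\gamma=e^2m^3|\sigma_R|^2/(16\pi)$. For neutral external fermions and $m\ll M_W$, with $g^2/M_W^2=4/v^2$ and $t_\alpha=\mu_\alpha^2/M_W^2$, those formulae give
\begin{equation}
\sigma_R=\frac{i\mathcal A}{8\pi^2v^2}\,,\qquad\quad
\mathcal A_W=\sum_\alpha q_\alpha\,\ell^*_{\alpha1}\left[\mu_\alpha r^*_\alpha K(t_\alpha)+m\,\ell_{\alpha2}J(t_\alpha)\right],
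\label{17}
\end{equation}
where $\mathcal A_W$ is the part of $\mathcal A$ due to the $W$ and its Goldstone boson. The function $K$ is the sum of Eqs.~(63) and (64) of \cite{Lavoura}, and $J$ is the sum of Eqs.~(61) and (62):
\begin{equation}
\begin{gathered}
K(t)=1+3\Phi(t)\,,\qquad\quad
\Phi(t)=\frac{t\ln t-t+1}{(t-1)^2}=\int_0^1\frac{z\,dz}{z+(1-z)t}\,,\\
J(t)=-\frac{3(t^2-5t+2)}{4(t-1)^2}-\frac{3t^2\ln t}{2(t-1)^3}\,.
\end{gathered}
\label{18}
\end{equation}
The function $\Phi$ decreases from $1$ to $0$, and $J$ is bounded. As a check of the normalisation, a Dirac neutrino with mixing angle $\vartheta$ has $|\mathcal A|=m\vartheta|J(0)|=3m\vartheta/2$. This reproduces the known width $9\alpha_{em}G_F^2\vartheta^2m^5/(512\pi^4)$ \cite{Pal}.

We now eliminate $\mu_\alpha r_\alpha$ with Eq.~(\ref{7}) and use Eq.~(\ref{8}). The relative sign in Eq.~(\ref{8}) compensates the relative sign of the charges $q_\alpha$. To all orders in the mixing,
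\begin{equation}
\mathcal A_W=\left[K(t_1)+K(t_2)\right]w^*+m\sum_\alpha q_\alpha\,\ell^*_{\alpha1}\ell_{\alpha2}\left[K(t_\alpha)+J(t_\alpha)\right].
\label{19}
\end{equation}
Thus the two families, whose contributions cancel in $MV_1=0$, add up in the dipole moment.

Next consider a charged scalar of mass $m_B$ whose Yukawa couplings to the two external fermions have the product $y$. By Eqs.~(39), (42) and (43) of \cite{Lavoura}, the diagrams with the chirality flip on $C_\alpha$ add $iq_\alpha y\,[1-\Phi(\mu_\alpha^2/m_B^2)]/(16\pi^2\mu_\alpha)$ to $\sigma_R$. For the Goldstone boson $G^\pm$ one has $y=-2\mu_\alpha(r_0b_\alpha\ell_{\alpha1})^*/v^2$, which accounts for a piece $[1-\Phi(t_\alpha)]\,w^*$ of Eq.~(\ref{19}). In each family one of the two vertices comes from $H_u^+=G^+\sin\beta+H^+\cos\beta$ and the other from $H_d^{-*}=-G^+\cos\beta+H^+\sin\beta$. The product $y$ for $H^\pm$ is therefore minus that for $G^\pm$, and $H^\pm$ adds $-[1-\Phi(\mu_\alpha^2/m_{H^\pm}^2)]\,w^*$ to $\mathcal A$. Its diagrams with the flip on the external line are $O(mE)$, as is the last term of Eq.~(\ref{19}). Altogether
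\begin{equation}
\mathcal A=(k_1+k_2)\,w^*+O(mE)\,,\qquad\quad
k_\alpha=3\,\Phi\!\left(\frac{\mu_\alpha^2}{M_W^2}\right)+\Phi\!\left(\frac{\mu_\alpha^2}{m_{H^\pm}^2}\right).
\label{20}
\end{equation}
Both $k_\alpha$ are positive, so no choice of masses or phases makes them cancel. They are close to one for $M_W\ll\mu_\alpha\ll m_{H^\pm}$. By Eq.~(\ref{15}) the remainder is then a relative correction of order $\rho m/\mu$, which we take to be small. With $k=(k_1+k_2)/2$ we arrive at
\begin{equation}
\Gamma_\gamma=\frac{\alpha_{em}\,k^2\Delta^2m^3}{64\pi^4v^4}\simeq\frac{k^2}{2.1\cdot10^{-9}\,\mbox{sec}}\left(\frac{\Delta}{\mbox{GeV}}\right)^2\left(\frac{m}{\mbox{GeV}}\right)^3.
\label{21}
\end{equation}

When this is divided by Eq.~(\ref{14}) and the bound (\ref{15}) is used, $\Delta$ drops out:
\begin{equation}
\frac{\Gamma_\gamma}{\Gamma_3}=\frac{6\alpha_{em}}{\pi N_Z}\,\frac{k^2\Delta^2}{m^2|R_{Z12}|^2}
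\ \ge\ \frac{3\alpha_{em}}{2\pi N_Z}\left(\frac{k\mu}{\rho m}\right)^2
\simeq1.4\cdot10^3\,\frac{k^2}{\rho^2}\left(\frac{\mu}{\mbox{TeV}}\right)^2\left(\frac{\mbox{GeV}}{m}\right)^2.
\label{22}
\end{equation}
For a GeV scale NLSP, TeV scale charginos and $k\simeq1$, \emph{the radiative decay therefore dominates, whatever the lifetime}, unless the Yukawa couplings are so hierarchical that $\rho\gtrsim30$.

The factor $k$ is largest for $\mu_1=\mu_2=\mu$, and this choice also fills the region (\ref{10}). Hence at fixed $m$, that is at fixed Higgs branching ratio, the radiative width takes all values in the range
\begin{equation}
0\le\Gamma_\gamma\le\frac{\alpha_{em}\,k^2m^3\,(M_0^2-m^2)}{256\pi^4v^4}
\label{23}
\end{equation}
and no others, with $k$ evaluated at $\mu_1=\mu_2=\mu$.

For numerical examples we keep $\tan\beta=1.5$ and $m_{H^\pm}=9.5$~TeV from \cite{NP2}. We raise the chargino masses to $\mu_1=\mu_2=1.2$~TeV, since searches for Higgsinos that decay into a light neutralino reach about $900$~GeV \cite{ATLASewk}. This gives $k=1.01$. For $F=\tilde F=0.6$, the size of the largest singlino couplings in \cite{NP2}, one finds $M_0=4.2$~GeV. At $m=1$~GeV the shortest lifetime allowed by Eq.~(\ref{23}) is $5\cdot10^{-10}$~sec, or $c\tau=15$~cm. For the same parameters $|R_{Z12}|\le\sum_\alpha|\mathbf a_\alpha|^2/(2\mu^2)\le3.8\cdot10^{-3}$, so $Z$ exchange alone could not give less than about $8\cdot10^{-7}$~sec.

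\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
 & i & ii & iii\\\hline\hline
$f_{11}$ & 0.2 & 0.3 & 0.0012\\\hline
$f_{21}$ & 0.2 & 0.1 & 0.1\\\hline
$f_{32}$ & 0.2 & 0.4 & 0.3\\\hline
$\tilde f_{12}$ & $-0.2$ & $-0.3$ & $-0.002$\\\hline
$\tilde f_{22}$ & 0.2 & 0.1 & 0.1\\\hline
$\tilde f_{31}$ & 0.2 & 0.4 & 0.5\\\hline\hline
$m_{\tilde H^0_1}$ & 0 & 0 & 0\\\hline
$m$/GeV & 0.93 & 0.93 & 0.93\\\hline
$\Delta$/GeV & 0.47 & 1.40 & 0.0070\\\hline
$|R_{Z12}|$ & $8.4\cdot10^{-4}$ & $6.3\cdot10^{-4}$ & $3.7\cdot10^{-6}$\\\hline\hline
$\Gamma_\gamma/\Gamma_3$ & $2\cdot10^{3}$ & $3\cdot10^{4}$ & $2\cdot10^{4}$\\\hline
$\tau$/sec & $1.2\cdot10^{-8}$ & $1.3\cdot10^{-9}$ & $5\cdot10^{-5}$\\\hline
$c\tau$/m & 3.5 & 0.39 & $1.5\cdot10^{4}$\\\hline\hline
$\mathrm{Br}(h_1\to\mbox{NLSPs})$ & 6.5\% & 6.5\% & 6.5\%\\\hline
$\mathrm{Br}_\gamma$ & $8\cdot10^{-4}$ & $7\cdot10^{-3}$ & $2\cdot10^{-7}$\\\hline
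\end{tabular}
\caption{Benchmark scenarios for $\tan\beta=1.5$, $\mu_1=\mu_2=1.2$~TeV and $m_{H^\pm}=9.5$~TeV, evaluated from Eqs.~(\ref{9}), (\ref{13}), (\ref{14}) and (\ref{21}) with $m_{h_1}=125$~GeV as an input. The last row is the probability that a Higgs boson at rest yields at least one photon from an NLSP decay within $L=1.5$~m, namely $\mathrm{Br}_\gamma=\mathrm{Br}\,[1-\exp(-4mL/(m_{h_1}c\tau))]$.}
\end{table}

Table 1 contains three benchmark scenarios with the same Higgs branching ratio and very different lifetimes. The relation $f_{11}\tilde f_{31}=-\tilde f_{12}f_{32}$ that they obey is not a tuning. It selects the basis of $S_1$ and $S_2$ in which the singlino component of the LSP is $\tilde S_1$. The BBN criterion $\tau<1$~sec of \cite{NP2} requires only $\Delta\gtrsim5\cdot10^{-5}$~GeV at $m=1$~GeV, four orders of magnitude below the generic value of $\Delta$. In all three scenarios the singlino--Higgsino mixing adds at most about $10^{-5}$ of one neutrino species to the $Z$--boson width.

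The radiative mode also matters in the model with two singlinos. There the light states are Majorana fermions, so each family runs in the loop with both signs of the electric charge, and the roles of $f$ and $\tilde f$ are exchanged between the two. Both photon helicities are emitted, which doubles the width. The terms with the flip on the chargino line now give
\begin{equation}
\Gamma_\gamma=\frac{\alpha_{em}m^3}{128\pi^4v^4}\left|\frac{v^2\sin2\beta}{4}\sum_\alpha\frac{k_\alpha}{\mu_\alpha}\left(f_{1\alpha}\tilde f_{2\alpha}-f_{2\alpha}\tilde f_{1\alpha}\right)\right|^2,
\label{24}
\end{equation}
where $\mu_\alpha$ carries the sign of $\lambda_{\alpha\alpha}$. This combination is antisymmetric in the singlino indices, whereas the mass matrix is symmetric. As for neutrino magnetic moments \cite{Voloshin}, it can therefore stay large when a mass is small. It happens to vanish in scenario (ii) of \cite{NP2}. Scenario (i) of that paper has $f_{11}=-f_{21}=\tilde f_{11}=\tilde f_{21}=0.1$, $\mu_1=254.6$~GeV and $m=1.09$~GeV, and the second family is negligible in the sum. Then $k_1=1.51$ and $\Gamma_\gamma=5.7\cdot10^{-16}$~GeV. The three--body width, twice Eq.~(\ref{14}) with $|R_{Z12}|=0.0046$, is $3.8\cdot10^{-18}$~GeV. The NLSP of that scenario thus decays almost always into a photon and the LSP. Its lifetime is $1.2\cdot10^{-9}$~sec, about 150 times shorter than $Z$ exchange implies.

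For the Dirac NLSP the photon energies have a characteristic distribution. Let $z=2E_\gamma/m_{h_1}$ in the Higgs rest frame, and neglect $m^2/m_{h_1}^2$. Since the LSP is left--handed, the rate at angle $\Theta$ between the photon and the NLSP spin is proportional to $1-\cos\Theta$ in the NLSP rest frame. After the boost this gives the density $2(1-z)$ for positive NLSP helicity and $2z$ for negative helicity. For the antiparticle the two are interchanged. A scalar decays into two fermions of equal helicity, here with equal probabilities for the two signs. Hence
\begin{equation}
\frac1\Gamma\frac{d^2\Gamma}{dz_1dz_2}=2\left[z_1(1-z_2)+z_2(1-z_1)\right],\qquad\quad0<z_1,z_2<1\,.
\label{25}
\end{equation}
Each photon has a flat spectrum, but the two energies are anticorrelated. A Majorana NLSP decays isotropically and gives no such correlation.

Because the NLSPs are strongly boosted, usually at most one of them decays inside the tracker. The leading visible signal is then one photon with missing energy. Its rate in our scenario (ii) is close to the limit of $0.9\%$ on Higgs decays into a photon and a dark photon \cite{ATLASdark}. That limit assumes a prompt two--body decay and does not apply directly, and we have not recast the search.

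Finally, as in \cite{Hall:2011zq,NP2}, the LSP can contribute to dark radiation. On this point we have only estimates. A Weyl fermion that decouples when the plasma has $g_*$ degrees of freedom gives $\Delta N_{\rm eff}=(10.75/g_*)^{4/3}$. The recent bound $\Delta N_{\rm eff}<0.107$ \cite{Goldstein} thus requires decoupling before the QCD transition. In our scenarios (i) and (ii) inverse decays should keep the LSP coupled down to about $100$~MeV, giving $\Delta N_{\rm eff}\sim0.5$. These two scenarios therefore need a low reheating temperature or late entropy production. In scenario (iii) the decay rate is far below the Hubble rate at $T\sim m$. The outcome then depends on the $Z'$ mass and on the NLSP abundance, and we have not solved the Boltzmann equations.

A reheating temperature near $10$~MeV, which BBN allows \cite{deSalas}, should avoid this bound in all three cases. NLSP production is then exponentially suppressed. LSP production is slower than that of neutrinos by a factor of order $|\ell_{\alpha1}|^4$ or $M_Z^4/M_{Z'}^4$, below $10^{-5}$ for a multi--TeV $Z'$. Cold dark matter and the baryon asymmetry would need a nonthermal origin in that case.

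\section{Conclusions}

We have shown that Higgs decays into GeV scale inert neutralinos do not require a tuned neutralino spectrum in the $E_6$ inspired SUSY models. With two inert singlinos no unbroken internal symmetry can keep the LSP massless while allowing the NLSP to decay into it through a $Z$ or a photon. With three, it is enough to enlarge the exotic parity $Z_2^E$ to $Z_4^E$. The LSP is then massless to all orders. Yukawa couplings near $0.2$ give a Dirac NLSP near $1$~GeV and a Higgs branching ratio of several percent, with inert charginos above $1$~TeV.

The NLSP decays mainly into the LSP and a photon. For heavy exotic scalars and sfermions its width is given by Eq.~(\ref{21}), its ratio to the three--body width obeys Eq.~(\ref{22}), and its attainable range is Eq.~(\ref{23}). The same mode shortens the lifetime in the leading benchmark of \cite{NP2} by a factor of about 150. The nonstandard Higgs decays can therefore produce photons and missing energy at rates approaching one percent. Our estimates indicate that observing such a signal would also point to a nonstandard thermal history.

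\end{document}
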